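# The Ricci tensor of an SU(3)-structure as a first variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, entirely by hand, of the Bedulli–Vezzoni formulae for the scalar and Ricci curvature of an arbitrary SU(3)-structure. The scalar formula is the sum of two Bochner identities. The Ricci formula is its first variation.

## 1. The theorem and its history

### Notation

An SU(3)-structure on a 6-manifold $M$ is given in local adapted orthonormal coframes by
$$\kappa=e^{12}+e^{34}+e^{56},\qquad \varepsilon=\Omega+i\hat\Omega=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).$$
The almost complex structure $J$ acts on forms by pullback, so $Je^1=-e^2$ and $\hat\Omega=J\Omega=*\Omega$. We put $\bigstar=*J$ and $d^*=-*d\,*$.

Let $\Lambda^2_8$ denote the real primitive $(1,1)$-forms, and $\Lambda^3_{12}$ the real primitive forms of type $(2,1)+(1,2)$. Let $E_1,E_2$ be the orthogonal projections onto these spaces. The torsion forms are defined by the following equations, which we rederive in §3:
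$$
\begin{aligned}
d\kappa&=\tfrac32(\pi_0\hat\Omega-\sigma_0\Omega)+\nu_1\wedge\kappa+\nu_3,\\
d\Omega&=\pi_0\kappa^2+\pi_1\wedge\Omega-\pi_2\wedge\kappa,\\
d\hat\Omega&=\sigma_0\kappa^2+J\pi_1\wedge\Omega-\sigma_2\wedge\kappa .
\end{aligned}\tag{1}
$$
Subscripts indicate degrees, $\pi_2,\sigma_2\in\Lambda^2_8$, and $\nu_3\in\Lambda^3_{12}$.

Traceless symmetric tensors split into $J$-invariant and $J$-anti-invariant parts, $S^2_+\oplus S^2_-$. There are isomorphisms $\iota:S^2_+\to\Lambda^2_8$ and $\gamma:S^2_-\to\Lambda^3_{12}$ given by
$$\iota(h)=h(J\cdot,\cdot),\qquad \gamma(h)=\sum h_{ip}\Omega_{pjk}\,e^{ijk}.$$
Finally, put $Q(\alpha,\beta)=\sum\Omega_{ijl}\,(e_j\lrcorner\, e_i\lrcorner\,\alpha)\wedge(e_l\lrcorner\,\beta)$.

**Theorem (Bedulli–Vezzoni [BV]).** *For every SU(3)-structure,*
$$
\begin{aligned}
s={}&\tfrac{15}2(\pi_0^2+\sigma_0^2)+2d^*\pi_1+2d^*\nu_1-|\nu_1|^2\\
&-\tfrac12\big(|\pi_2|^2+|\sigma_2|^2+|\nu_3|^2\big)+4\langle\pi_1,\nu_1\rangle,
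\end{aligned}\tag{2}
$$
$$\mathrm{Ric}_0=\iota^{-1}(E_1\phi_1)+\gamma^{-1}(E_2\phi_2),\tag{3}$$
*where*
$$
\begin{aligned}
\phi_1={}&-*(\nu_1\wedge J\nu_3)+\tfrac14*(\pi_2\wedge\pi_2)+\tfrac14*(\sigma_2\wedge\sigma_2)+dJ\pi_1\\
&+\tfrac12d^*\nu_3+\tfrac12d^*(\nu_1\wedge\kappa)-\tfrac14*d(\pi_0\Omega)+\tfrac14d^*(\sigma_0\Omega),\\[4pt]
\phi_2={}&-2\sigma_0\nu_3-4\sigma_2\wedge\nu_1-2Jd\pi_2-2\bigstar d\sigma_2-4d*(\nu_1\wedge*\Omega)\\
&-2d*(J\pi_1\wedge\Omega)+2\pi_0J\nu_3-2Jd*(\pi_1\wedge\Omega)-4\pi_2\wedge J\pi_1\\
&+4\nu_1\wedge*(J\pi_1\wedge\Omega)-2J\nu_1\wedge*(\nu_1\wedge\Omega)-\tfrac12Q(\nu_3,\nu_3).
\end{aligned}
$$

This statement corrects two misprints in the source. There, the term $*d(\pi_0\Omega)$ is printed as $d*(\pi_0\Omega)$, which has the wrong degree. Also, the printed definition $\iota(h)=h_{ip}\kappa_{pj}e^{ij}$ must be summed over $i<j$ only, as the source's own example requires (see §5).

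### Previous work

Bedulli and Vezzoni follow Bryant's treatment of $G_2$-structures [Br]. They prove (2) by an index computation on the frame bundle. They obtain (3) with Maple, supported by an enumeration of invariants.

The other approaches I know also start from the covariant derivative of the intrinsic torsion. They include Martín Cabrera–Swann [MS] for SU($n$), Ali–Cleaver [AC] for half-flat structures, and Karigiannis [K] for $G_2$, which can be applied to $M\times\mathbb R$. One can likewise differentiate the spinor equation of [ACFH]. To reach (3) along these routes, one must still convert the derivative of the torsion tensor into exterior derivatives of the seven torsion forms, keeping all quadratic corrections.

Two ideas used below are known. Bor and Hernández Lamoneda [BH] apply Bochner's formula to the defining forms of a $G$-structure. Writing a gravitational action in terms of such forms and varying it is a technique from flux compactifications [LMMT, HLMM]. These attributions are from memory, as I could not search the literature.

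### What is new

The contribution is a complete proof of (2) and (3) that removes the conversion step. It never computes the covariant derivative of the torsion tensor, and it needs no enumeration of invariants and no computer.

Up to a divergence, $s$ is a sum of four simple terms. A variation in $S^2_+$ fixes $\varepsilon$, and a variation in $S^2_-$ fixes $\kappa$. In either case each term can be differentiated in a few lines, and the results are $\phi_1$ and $\phi_2$.

Besides Hermitian linear algebra and the first Bianchi identity, we use two textbook facts about general Riemannian manifolds. They are the Weitzenböck formula (W) and Hilbert's variation formula (H), stated where they are needed.

## 2. Linear algebra

Throughout, $v,w$ are 1-forms, and $v\lrcorner$ is contraction with the dual vector. We have
$$\Lambda^2=\mathbb R\kappa\oplus\Lambda^2_6\oplus\Lambda^2_8,\qquad \Lambda^2_6=\{B_v:=\tfrac12\,v\lrcorner\,\hat\Omega\}.$$
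We use these standard Hodge star identities [Hu, §1.2]:

* $*\kappa=\frac12\kappa^2$ and $*Jv=\frac12v\wedge\kappa^2$.
* The map $\beta\mapsto*(\beta\wedge\kappa)$ equals $2,1,-1$ on the three summands of $\Lambda^2$.
* $\bigstar=1$ on $\Lambda^1\wedge\kappa$, and $\bigstar=-1$ on its orthogonal complement, the primitive 3-forms. On the latter, $*=J$.

Since SU(3) is transitive on the unit sphere, the following need only be read off for $v=e^1$:
$$
\begin{gathered}
Jv\wedge\Omega=v\wedge\hat\Omega=*(v\lrcorner\,\Omega)=(v\lrcorner\,\Omega)\wedge\kappa,\qquad v\lrcorner\,\hat\Omega=Jv\lrcorner\,\Omega,\\
v\lrcorner\,\kappa=-Jv,\qquad |v\wedge\kappa|^2=|v\lrcorner\,\Omega|^2=2|v|^2 .
\end{gathered}\tag{4}
$$

For 2-tensors write $(A,B)=\sum A_{ij}B_{ij}$ and $\|A\|^2=(A,A)$. A 2-form $\beta$, viewed as a skew tensor, has $\|\beta\|^2=2|\beta|^2$. We extend $\iota$ by $\iota(g)=\kappa$. Then $\|h\|^2=2|\iota(h)|^2$ for every $J$-invariant symmetric $h$.

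A 2-tensor acts on forms as the derivation
$$A\cdot\alpha=\sum A_{ij}\,e^i\wedge(e_j\lrcorner\,\alpha).$$
This action respects commutators and transposes. A traceless symmetric $h$ kills 6-forms and anticommutes with $*$, as one sees by diagonalizing it.

**Lemma.** *The action on the structure forms is as follows.*

| $A$ | $A\cdot\kappa$ | $A\cdot\Omega$ | $A\cdot\hat\Omega$ |
|---|---|---|---|
| $\beta\in\Lambda^2_8$ | $0$ | $0$ | $0$ |
| $\kappa$ | $0$ | $-3\hat\Omega$ | $3\Omega$ |
| $g$ | $2\kappa$ | $3\Omega$ | $3\hat\Omega$ |
| $h\in S^2_+$ | $2\iota(h)$ | $0$ | $0$ |
| $B_v$ | $-v\lrcorner\,\Omega$ | $v\wedge\kappa$ | $-Jv\wedge\kappa$ |
| $h\in S^2_-$ | $0$ | $\xi:=\frac12\gamma(h)$ | $-J\xi$ |

*In the last row, $h\mapsto\xi$ is an isomorphism onto $\Lambda^3_{12}$, and for every 2-tensor $A$,*
$$\langle A\cdot\Omega,\xi\rangle=2(A,h).\quad\text{In particular,}\quad\langle v\wedge(w\lrcorner\,\Omega),\xi\rangle=2h(v,w).\tag{5}$$

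*Proof.* Real $(1,1)$-forms constitute $\mathfrak u(3)$ and so kill $\kappa$. For symmetric $h$ we have $h\cdot\kappa=g((Jh+hJ)\cdot,\cdot)$. A tensor commuting with $J$ multiplies $\varepsilon$ by its trace on $\Lambda^{1,0}$. These facts give the first four rows.

For the fifth row take $v=e^1$. Then $2B_v=e^{36}+e^{45}$ kills $e^1,e^2$ and sends $e^3,e^4,e^5,e^6$ to $-e^6,-e^5,e^4,e^3$. Substitution gives the row.

Let $h\in S^2_-$. It kills $\kappa$ and exchanges $\Lambda^{1,0}$ with $\Lambda^{0,1}$. Hence $h\cdot\varepsilon$ is primitive of type $(2,1)$, so it equals $\xi-iJ\xi$ with $\xi\in\Lambda^3_{12}$. Put $\theta^a=e^{2a-1}+ie^{2a}$. The three Leibniz terms of $h\cdot(\theta^1\wedge\theta^2\wedge\theta^3)$ are orthogonal, so
$$2|\xi|^2=|h\cdot\varepsilon|^2=4\sum|h\cdot\theta^a|^2=4\|h\|^2.$$
Both spaces have dimension 12, so $h\mapsto \xi$ is an isomorphism. Polarization gives (5) for $A\in S^2_-$. For $A$ in any other row, both sides of (5) vanish. ∎

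## 3. The scalar curvature

Put $x=\pi_0^2+\sigma_0^2$ and $y=|\pi_2|^2+|\sigma_2|^2$.

### First derivatives

The derivative $\nabla_{e_i}$ acts on an adapted coframe by a skew matrix. By the table, there are 1-forms $\tau_i$ and $\mu=\sum\mu_ie^i$ such that
$$\nabla_i\kappa=\tau_i\lrcorner\,\Omega,\qquad\nabla_i\Omega=-\tau_i\wedge\kappa+\mu_i\hat\Omega,\qquad\nabla_i\hat\Omega=J\tau_i\wedge\kappa-\mu_i\Omega .$$
Decompose $T=\sum e^i\otimes\tau_i$ orthogonally as $a+b+B_v+k$. Here $a$ is a $(1,1)$-form, $b$ is symmetric and $J$-invariant, and $k\in S^2_-$. Then
$$\sum e^i\wedge\tau_i=2a+2B_v,\qquad \sum e^i\wedge J\tau_i=-T\cdot\kappa=-2\iota(b)+v\lrcorner\,\Omega.$$
Using $d=\sum e^i\wedge\nabla_i$ and (4), we get
$$
\begin{aligned}
d\kappa&=T\cdot\Omega=(a+b)\cdot\Omega+v\wedge\kappa+k\cdot\Omega,\\
d\Omega&=-2a\wedge\kappa+(v+J\mu)\wedge\Omega,\\
d\hat\Omega&=-2\iota(b)\wedge\kappa+(v+J\mu)\wedge\hat\Omega .
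\end{aligned}
$$
This proves (1), with
$$2a=\pi_2-\pi_0\kappa,\quad2\iota(b)=\sigma_2-\sigma_0\kappa,\quad v=\nu_1,\quad k\cdot\Omega=\nu_3,\quad J\mu=\pi_1-\nu_1 .$$
Consequently
$$
\begin{aligned}
|\nabla\kappa|^2+|\nabla\Omega|^2&=4\|T\|^2+4|\mu|^2\\
&=6x+2y+2|\nu_3|^2+4|\nu_1|^2+4|\pi_1-\nu_1|^2 .
\end{aligned}\tag{6}
$$
Directly from (1), we also have $d{*\kappa}=\nu_1\wedge\kappa^2$ and
$$
\begin{gathered}
|d\kappa|^2=9x+2|\nu_1|^2+|\nu_3|^2,\qquad|d{*\kappa}|^2=4|\nu_1|^2,\\
|d\Omega|^2+|d\hat\Omega|^2=12x+y+4|\pi_1|^2 .
\end{gathered}\tag{7}
$$

### Two Bochner identities

Let $\mathcal R$ be the curvature operator on $\Lambda^2$, normalized so that $\operatorname{tr}\mathcal R=s/2$. Let $\beta_r$ be an orthonormal eigenbasis at a point, with eigenvalues $\rho_r$. For a form $\alpha$ of constant length, the Weitzenböck formula [P, Ch. 9] reads
$$\langle\Delta\alpha,\alpha\rangle=|\nabla\alpha|^2+\sum\rho_r|\beta_r\cdot\alpha|^2.\tag{W}$$
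For any 2-form $\beta=c\kappa+B_w+\beta'$ with $\beta'\in\Lambda^2_8$, the table gives
$$|\beta\cdot\kappa|^2+|\beta\cdot\Omega|^2=12|c\kappa|^2+8|B_w|^2=4|\beta|^2+4*(\beta\wedge\beta\wedge\kappa).$$
The first Bianchi identity says that $\sum\rho_r\,\beta_r\wedge\beta_r=0$. Adding (W) for $\kappa$ and for $\Omega$ therefore gives
$$2s=\langle\Delta\kappa,\kappa\rangle+\langle\Delta\Omega,\Omega\rangle-|\nabla\kappa|^2-|\nabla\Omega|^2.\tag{8}$$

Since $*\,dd^*=d^*d\,*$, the two Laplacian terms add up to the sum of $\langle d^*d\alpha,\alpha\rangle$ over $\alpha=\kappa,*\kappa,\Omega,\hat\Omega$. The Leibniz rule gives
$$\langle d^*d\alpha,\alpha\rangle=|d\alpha|^2+d^*\lambda_\alpha,\qquad\lambda_\alpha=\sum\langle e^i\wedge\alpha,d\alpha\rangle e^i.$$
By (1) and (4), the four 1-forms $\lambda_\alpha$ are $2\nu_1,2\nu_1,2\pi_1,2\pi_1$. Substituting (6) and (7) into (8) yields
$$2s=4d^*(\pi_1+\nu_1)+15x-y-|\nu_3|^2-2|\nu_1|^2+8\langle\pi_1,\nu_1\rangle .$$
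This is (2). ∎

## 4. The Ricci tensor

The $(2,2)$-parts of $d\Omega$ and $d\hat\Omega$ are
$$P=d\Omega-\pi_1\wedge\Omega=*p,\qquad\hat P=d\hat\Omega-\pi_1\wedge\hat\Omega=*\hat p,$$
where $p=2\pi_0\kappa+\pi_2$ and $\hat p=2\sigma_0\kappa+\sigma_2$. Since $|P|^2+|\hat P|^2=12x+y$, formulae (2) and (7) give $s=2d^*(\pi_1+\nu_1)+L$, with
$$L=\underbrace{-\tfrac12|d\kappa|^2}_{L_1}\ \underbrace{-\tfrac12(|P|^2+|\hat P|^2)}_{L_2}+\underbrace{18(\pi_0^2+\sigma_0^2)}_{L_3}+\underbrace{4\langle\pi_1,\nu_1\rangle}_{L_4}.$$

Let $h$ be a compactly supported traceless symmetric tensor. Pull back the structure by the bundle automorphisms $e^{th}$ of $TM$, and let a dot denote $d/dt$ at $t=0$. Then $\dot g=2h$, and the derivatives of $\kappa,\Omega,\hat\Omega$ are given by the table.

The volume form is independent of $t$, and we use it to identify 6-forms with functions. For compactly supported functions, write $f\equiv f'$ when their integrals agree.

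For a compactly supported variation of any metric, Hilbert's formula [Be, 1.174] states
$$\int\dot s\,\mathrm{vol}=-\int(\mathrm{Ric},\dot g)\,\mathrm{vol}.\tag{H}$$
The derivative of $d^*(\pi_1+\nu_1)\,\mathrm{vol}$ is the differential of a compactly supported form. Hence, whether or not $M$ is compact,
$$\dot L\equiv-2(\mathrm{Ric},h).\tag{9}$$

To compute $\dot L$ we use two observations. First, the metric on 1-forms has derivative $-2h$, so every family of forms satisfies
$$\big(-\tfrac12|\alpha|^2\big)^{\textstyle\cdot}=-\langle\dot\alpha,\alpha\rangle+\langle h\cdot\alpha,\alpha\rangle.\tag{10}$$
Second, (1) gives
$$6\pi_0=d\Omega\wedge\kappa=\Omega\wedge d\kappa,\qquad6\sigma_0=d\hat\Omega\wedge\kappa=\hat\Omega\wedge d\kappa.\tag{11}$$
Write $\mathrm{Ric}_\pm$ for the components of $\mathrm{Ric}$ in $S^2_\pm$.

### 4.1. Variations fixing $\varepsilon$

Let $h\in S^2_+$, and put $\eta=\iota(h)$ and $m=\pi_0\pi_2+\sigma_0\sigma_2$. Then $\dot\kappa=2\eta$. Both $\varepsilon$ and $J$ are fixed, and hence so are $\pi_1$, $P$ and $\hat P$.

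**First term.** The action of $h$ is self-adjoint and kills $\Omega,\hat\Omega$. It commutes with $J$, so it anticommutes with $\bigstar$ and maps each eigenspace of $\bigstar$ in $\Lambda^3$ into the other. Thus
$$\langle h\cdot d\kappa,d\kappa\rangle=2\langle h\cdot(\nu_1\wedge\kappa),\nu_3\rangle=4\langle\nu_1\wedge\eta,\nu_3\rangle.$$
Using (10) and $*\nu_3=J\nu_3$, we get
$$\dot L_1\equiv\langle-2d^*d\kappa+4*(\nu_1\wedge J\nu_3),\ \eta\rangle .$$

**Second term.** We have
$$\langle h\cdot P,P\rangle=-\langle h\cdot p,p\rangle=-8\pi_0\langle\pi_2,\eta\rangle-\langle h\cdot\pi_2,\pi_2\rangle.$$
Expanding $h\cdot(\pi_2\wedge\pi_2\wedge\kappa)=0$ gives $\langle h\cdot\pi_2,\pi_2\rangle=\langle*(\pi_2\wedge\pi_2),\eta\rangle$. The same argument applies to $\hat P$, so
$$\dot L_2=-\langle8m+*(\pi_2\wedge\pi_2+\sigma_2\wedge\sigma_2),\ \eta\rangle .$$

**Third term.** By (11), $3\dot\pi_0=\langle\pi_2,\eta\rangle$ and $3\dot\sigma_0=\langle\sigma_2,\eta\rangle$. Hence $\dot L_3=12\langle m,\eta\rangle$.

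**Fourth term.** Since $d(\kappa^2)=4*J\nu_1$, we have $L_4=J\pi_1\wedge d(\kappa^2)$. Therefore
$$\dot L_4\equiv4\,dJ\pi_1\wedge\eta\wedge\kappa=-4\langle dJ\pi_1,\eta\rangle .$$

**Sum.** The right side of (9) is $-4\langle\iota(\mathrm{Ric}_+),\eta\rangle$, and $\eta$ is an arbitrary compactly supported section of $\Lambda^2_8$. Hence
$$\iota(\mathrm{Ric}_+)=E_1\Big(\tfrac12d^*d\kappa-m+dJ\pi_1-*(\nu_1\wedge J\nu_3)+\tfrac14*(\pi_2\wedge\pi_2+\sigma_2\wedge\sigma_2)\Big).\tag{12}$$
To recognize $\phi_1$, put
$$z=d^*(\pi_0\hat\Omega-\sigma_0\Omega)=*d(\pi_0\Omega)+*d(\sigma_0\hat\Omega).$$
By (1), $E_1z=m$ and $\frac12d^*d\kappa=\frac34z+\frac12d^*(\nu_1\wedge\kappa+\nu_3)$. So $z$ enters (12) with total coefficient $-\frac14$, and (12) says exactly that
$$\iota(\mathrm{Ric}_+)=E_1\phi_1 .$$

### 4.2. Variations fixing $\kappa$

Let $h\in S^2_-$, and put $\xi=h\cdot\Omega$ and $n=\pi_0J\nu_3-\sigma_0\nu_3$. The derivatives of $\Omega$ and $\hat\Omega$ are $\xi$ and $-J\xi$. The form $\kappa$ is fixed, and hence so is $\nu_1$. Since $*\xi=J\xi$, every 3-form $\zeta$ satisfies
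$$\xi\wedge\zeta=-\langle\xi,J\zeta\rangle,\qquad J\xi\wedge\zeta=-\langle\xi,\zeta\rangle.\tag{13}$$

**First term.** The action of $h$ preserves both $\Lambda^1\wedge\kappa$ and the primitive forms. By (10) and the table,
$$\dot L_1=\langle h\cdot d\kappa,d\kappa\rangle=2h(\nu_1,\nu_1)+3\langle\xi,n\rangle+\langle h\cdot\nu_3,\nu_3\rangle .$$
Write $\nu_3=k\cdot\Omega$ with $k\in S^2_-$. By (5),
$$\sum_{i,j}\Omega_{ijl}(\nu_3)_{ijr}=2\langle e^r\wedge(e_l\lrcorner\,\Omega),\nu_3\rangle=4k_{rl},$$
so $Q(\nu_3,\nu_3)=4k\cdot\nu_3$. Since $[h,k]$ is skew, (5) also gives $\langle[h,k]\cdot\Omega,\nu_3\rangle=0$. Thus $\langle h\cdot\nu_3,\nu_3\rangle=\langle k\cdot\xi,\nu_3\rangle=\langle\xi,k\cdot\nu_3\rangle$, and
$$\dot L_1=2h(\nu_1,\nu_1)+\langle\xi,\ 3n+\tfrac14Q(\nu_3,\nu_3)\rangle .$$

**Second term.** By type, $\langle h\cdot P,P\rangle=0$ and $\Omega\wedge p=0$. In particular, $\dot\pi_1$ does not contribute, and
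$$\big(-\tfrac12|P|^2\big)^{\textstyle\cdot}=-(d\xi-\pi_1\wedge\xi)\wedge p\equiv-\xi\wedge(dp+\pi_1\wedge p).$$
For $\hat P$, replace $\xi,p$ by $-J\xi,\hat p$. Now apply (13), recalling that $\xi$ is orthogonal to $\Omega$, $\hat\Omega$ and $\Lambda^1\wedge\kappa$:
$$\dot L_2\equiv\langle\xi,\ 2n+Jd\pi_2-d\sigma_2+J\pi_1\wedge\pi_2-\pi_1\wedge\sigma_2\rangle .$$

**Third term.** By (11) and (13), $6\dot\pi_0=-\langle\xi,J\nu_3\rangle$ and $6\dot\sigma_0=\langle\xi,\nu_3\rangle$. Hence $\dot L_3=-6\langle\xi,n\rangle$.

**Fourth term.** Let $v$ be any 1-form independent of $t$, and put $u=v\lrcorner\,\Omega=*(v\wedge\hat\Omega)$. Then
$$2\langle\pi_1,v\rangle=d\hat\Omega\wedge u,\qquad\dot u=v\lrcorner\,\xi-2(h\cdot v)\lrcorner\,\Omega .$$
The derivative of $d\hat\Omega\wedge u$ has two terms. By (13), the first is
$$-dJ\xi\wedge u\equiv-J\xi\wedge du=\langle\xi,du\rangle.$$
By (4) and (5), the second is
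$$d\hat\Omega\wedge\dot u=\langle\hat p+\pi_1\lrcorner\,\Omega,\ \dot u\rangle=\langle\xi,v\wedge\sigma_2\rangle+2h(v,\pi_1)-4h(v,\pi_1).$$
Therefore
$$\big(2\langle\pi_1,v\rangle\big)^{\textstyle\cdot}\equiv\langle\xi,\ d*(v\wedge\hat\Omega)+v\wedge\sigma_2\rangle-2h(v,\pi_1).\tag{14}$$
Taking $v=\nu_1$ gives
$$\dot L_4\equiv\langle\xi,\ 2d*(\nu_1\wedge\hat\Omega)+2\nu_1\wedge\sigma_2\rangle-4h(\nu_1,\pi_1).$$

**Sum.** These four terms already determine $\mathrm{Ric}_-$. To put the answer in the form of [BV], apply (14) also to the structure $(\kappa,i\varepsilon)$. For all $t$, this structure has the same $g$ and $\pi_1$, so the left side of (14) is unchanged. On the right, $\hat\Omega,\sigma_2,\xi$ become $\Omega,\pi_2,J\xi$. Subtract the two versions and take $v=\pi_1|_{t=0}$:
$$0\equiv\langle\xi,\ d*(J\pi_1\wedge\Omega)+Jd*(\pi_1\wedge\Omega)+\pi_1\wedge\sigma_2+J\pi_1\wedge\pi_2\rangle .$$
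Adding this to $\dot L_1+\dots+\dot L_4$ gives
$$
\begin{aligned}
\dot L\equiv\big\langle\xi,\ &-n+\tfrac14Q(\nu_3,\nu_3)+Jd\pi_2-d\sigma_2+2J\pi_1\wedge\pi_2+2\nu_1\wedge\sigma_2\\
&+2d*(\nu_1\wedge\hat\Omega)+d*(J\pi_1\wedge\Omega)+Jd*(\pi_1\wedge\Omega)\big\rangle\\
&+2h(\nu_1,\nu_1)-4h(\nu_1,\pi_1).
\end{aligned}
$$
By (4) and (5),
$$
\begin{aligned}
2h(\nu_1,\pi_1)&=\langle\xi,\ \nu_1\wedge*(J\pi_1\wedge\Omega)\rangle,\\
2h(\nu_1,\nu_1)=-2h(J\nu_1,J\nu_1)&=\langle\xi,\ J\nu_1\wedge*(\nu_1\wedge\Omega)\rangle .
\end{aligned}
$$
Also $-\langle\xi,d\sigma_2\rangle=\langle\xi,\bigstar d\sigma_2\rangle$. With these substitutions, the sum is term for term
$$\dot L\equiv-\tfrac12\langle\xi,\phi_2\rangle.$$
By (5), the right side of (9) is $-\frac12\langle\xi,\gamma(\mathrm{Ric}_-)\rangle$. Since $\xi$ is an arbitrary compactly supported section of $\Lambda^3_{12}$,
$$\gamma(\mathrm{Ric}_-)=E_2\phi_2 .$$
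Together with §4.1, this proves (3). ∎

## 5. Consequences and a check

The two applications in [BV] follow at once.

**Corollary.** *(a) If $d\kappa=0$ and $\pi_1=0$, then $s\le0$, and $s$ vanishes identically only for a Calabi–Yau structure.*

*(b) If $d\kappa=d\Omega=0$, the metric is Einstein if and only if the structure is Calabi–Yau.*

*Proof.* By (6), the structure is parallel exactly when all torsion forms vanish. In (a), formula (2) reads $s=-\frac12(|\pi_2|^2+|\sigma_2|^2)$, and the other torsion forms are zero.

In (b), only $\sigma_2$ can be nonzero. If the metric is Einstein, (12) gives $\sigma_2\wedge\sigma_2\in\mathbb R\kappa^2$ at each point. Diagonalize $\sigma_2=\lambda_1e^{12}+\lambda_2e^{34}+\lambda_3e^{56}$, where $\sum\lambda_a=0$. The three products $\lambda_a\lambda_b$ with $a<b$ have a common value $c$, and $c^3=(\lambda_1\lambda_2\lambda_3)^2\ge0$. Then $0=(\sum\lambda_a)^2=\sum\lambda_a^2+6c$ forces $\sigma_2=0$. The converse follows from (2) and (3). ∎

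**Check of the normalizations.** The nilmanifold in [BV] has $de^4=e^{15}$ and $de^6=e^{13}$, with the other $e^i$ closed. Its only torsion form is $\sigma_2=e^{56}-e^{34}$. The theorem gives
$$s=-1,\qquad\iota(\mathrm{Ric}_+)=-\tfrac13e^{12}+\tfrac16e^{34}+\tfrac16e^{56},\qquad\gamma(\mathrm{Ric}_-)=\Omega-4e^{135}.$$
With $\iota(h)=h(J\cdot,\cdot)$, this is $\mathrm{Ric}=\operatorname{diag}(-1,0,-\frac12,\frac12,-\frac12,\frac12)$, which agrees with direct computation from the structure constants.
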